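# Adiabatic transformation of neutrinos in a medium of bounded density gradient: the exact order of the error

Claude

*Autonomous unpublished manuscript*

**Abstract.** A small density gradient does not guarantee adiabatic transformation at a given neutrino energy. We prove that it does in a beam with a continuous spectrum, for any number of neutrino types and any profile of bounded total variation. For generic mixing parameters, the mean error in the amplitudes is at most of order the cube root of the gradient. For two types and a monotonic profile, the mean level-crossing probability is at most of order $\gamma^{-2/3}$, where $\gamma$ is the adiabaticity parameter. Both orders are attained.

## I. Introduction

Refraction in matter changes the mixing of neutrinos [1]. Mikheev and Smirnov [2] found that, when the density falls slowly, the phase-averaged $\nu_e$ survival probability depends only on the initial and final mixing angles in the medium:
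$$\bar P=\tfrac12\left(1+\cos2\theta_m^0\cos2\theta_m\right).\tag{1}$$
Their only quantitative requirement is a bound on $d\rho/dr$, and they do not estimate the error.

The correction to (1) is set by the probability $P_c$ of a transition between the eigenstates. It has been calculated for linear [3], exponential [4] and power-law [5] profiles, and it is exponentially small when a fixed analytic profile is stretched [6]. The rigorous bounds for general profiles [7–9] all involve the second derivative of the Hamiltonian. At a fixed energy some such assumption is unavoidable [10], because a weak density ripple can drive a parametric resonance [11,12]. Irregular media are therefore usually treated by averaging over an assumed ensemble of fluctuations [13].

In this paper we keep one fixed profile, assume nothing about its second derivative, and average over the energy of the beam. We determine the exact order of the largest possible error.

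The closest precedent we know is in spectral theory. Christ and Kiselev [14] proved WKB asymptotics at almost every energy under an integrability condition on the first derivative of the potential. There the local wave number is monotonic in the energy. For neutrinos this fails near the resonance, where the group velocities of the eigenstates coincide [15]. That point determines the exponents found below.

## II. Equation for the transition amplitudes; equal-velocity condition

Consider $N$ neutrino types on a path $0\le r\le R$:
$$i\nu'=\left[\omega M+V(r)Q\right]\nu .\tag{2}$$
Here $\omega=\Delta m^2/2E$, $M$ is the mass-squared matrix in units of $\Delta m^2$, and $V=\sqrt2G_Fn_e$. The matrix $Q$ is the projector on $\nu_e$, taken with a minus sign for antineutrinos.

We assume that the masses are distinct and that every mass state contains $\nu_e$. No eigenvector of $M+xQ$ is then orthogonal to $\nu_e$, since it would also be an eigenvector of $M$. A degenerate eigenspace would contain such a vector. Hence the eigenvalues $\mu_j(x)$ are simple and analytic for all real $x$. We choose analytic unit eigenvectors $e_j(x)$ with $e_j^\dagger e_j'=0$.

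Put $x=V/\omega$ and expand $\nu$ in the states $e_j\exp(-i\omega\int_0^r\mu_j\,dr)$. The evolution matrix of the coefficients obeys $U'=KU$, $U(0)=1$, where $K_{jj}=0$ and
$$K_{jl}=V'a_{jl}\exp\Big(i\int_0^r\Delta_{jl}\,dr\Big),\qquad \Delta_{jl}=\omega(\mu_j-\mu_l),\qquad a_{jl}=\frac{e_j^\dagger Qe_l}{\Delta_{jl}}\ne0 .\tag{3}$$

The adiabatic approximation is $U=1$, and we measure its error by the operator norm
$$D=\|U(R)-1\|.$$
Every flavor probability is within $2D$ of its adiabatic value. The probability of leaving an eigenstate is at most $D^2$, and so is the error of a phase-averaged probability such as (1).

For a given pair of levels we drop the indices and write $\mu=\mu_j-\mu_l$. The difference of the group velocities is proportional to
$$\partial\Delta/\partial\omega=g(x)=\mu-x\mu' .\tag{4}$$
We call $g=0$ the equal-velocity condition. Since $g(0)\ne0$, the zeros of $g$ are isolated and of finite order.

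They are simple for generic parameters. Indeed, $g'=-x\mu''$, and replacing $M$ by $M+tQ$ replaces $\mu(x)$ by $\mu(y)$ with $y=x+t$. A multiple zero thus requires $\mu''(y)=0$ and $t=y-\mu(y)/\mu'(y)$. As $\mu$ is algebraic, this leaves finitely many $t$ unless $\mu''\equiv0$. In that case $\mu$, which never vanishes, is constant, and $g$ has no zeros. So, with the other elements of $M$ fixed, multiple zeros occur for at most finitely many values of $M_{ee}$.

For two types, with $c=\cos2\theta$ and $s=\sin2\theta>0$, we have $P_c=|U_{12}(R)|^2$ and
$$\Delta^2=(V-\omega c)^2+\omega^2s^2=(\omega-cV)^2+V^2s^2,$$
$$|a|=\frac{\partial\theta_m}{\partial V}=\frac{\omega s}{2\Delta^2},\qquad g=\frac{\omega-cV}{\Delta}=\cos2(\theta_m-\theta),\qquad \frac{\partial g}{\partial\omega}=\frac{V^2s^2}{\Delta^3}.\tag{5}$$
In the resonant channel, $c>0$, there is one simple zero, at $V=\omega/c$. In the nonresonant channel, described by $c\le0$, there is none.

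## III. Medium with a bounded density gradient; accuracy of the adiabatic transformation

Let $\langle\cdot\rangle$ denote the uniform mean over an interval $W=[\omega_1,\omega_2]$, and use units in which $\omega_1=1$. Consider a layer of any length with the following properties:

(1) The potential is absolutely continuous, and $0\le V\le V_0$.

(2) Its gradient is bounded: $|V'|\le\epsilon$.

(3) Its total variation is bounded: $\int_0^R|V'|\,dr\le T$. For a monotonic profile one may take $T=V_0$.

The number of oscillation lengths in the resonance layer, used in [2], is $m=\omega^2s^2/2\pi|V'|$. Thus $\epsilon$ plays the part of $1/m$.

Let $k$ be the highest order of a zero of $g$ in $0\le x\le V_0$, over all pairs of levels, with $k=0$ if there are none. We choose $V_0$ so that it is not itself a zero. By Section II, $k\le1$ always for two types and generically for any number. The letter $C$ denotes constants that depend only on $M$, $Q$, $W$ and $V_0$.

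The solution has the following properties.

**(a)** For every profile,
$$\langle D\rangle\le C(1+T)^2\,\epsilon^{1/(k+2)}.\tag{6}$$

**(b)** For every monotonic profile,
$$\langle D^2\rangle\le C\,\epsilon^{2/(k+2)}.\tag{7}$$
If $k=0$, then $\langle D^2\rangle\le C(1+T)^3\epsilon$ without monotonicity.

**(c)** For two types and every profile, $\langle P_c\rangle\le C(1+T)^4\epsilon^{1/2}$.

**(d)** For two types and a monotonic profile, there is a bound independent of $V_0$ and uniform in the mixing angle. Replace condition (2) by the local condition
$$|V'|\le\Delta^2/\gamma\qquad\text{for all } r \text{ and all }\omega\in W.\tag{8}$$
Let $\eta=(\omega_2-\omega_1)/\omega_2s$, which measures the energy interval in resonance widths. Then, for all $\gamma>0$ and $0<\theta<\pi/2$,
$$\langle P_c\rangle\le110\,\big(1+3\eta^{-2/3}\big)\,\gamma^{-2/3}.\tag{9}$$

**(e)** The powers of $\epsilon$ in (a) and (b) cannot be raised. In the resonant channel, with $V_0>1/c$, the powers in (c) and (d) cannot be improved either.

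**(f)** The energy average cannot be omitted. There are analytic monotonic profiles with $\epsilon\to0$ for which $P_c$ at a prescribed energy has a positive limit.

For two types, the largest transition probability permitted by conditions (1)–(3), with $T$ fixed and large enough, is therefore of the following order.

| Situation | Order |
|---|---|
| Single energy | $1$ |
| Energy mean, resonant channel, arbitrary profile | $\epsilon^{1/2}$ |
| Energy mean, resonant channel, monotonic profile | $\epsilon^{2/3}$ |
| Energy mean, nonresonant channel | $\epsilon$ |

These orders have a simple meaning. Each element of the path feeds a small amplitude from one eigenstate into the other. If the group velocities differ, contributions from distant elements arrive with different delays and add in probability, which gives $\int V'^2dr\sim\epsilon$. Around the equal-velocity point there is a layer, of width $\epsilon^{1/3}$ in density, within which they can add in amplitude. In a nonmonotonic medium the density can stay near this point over a length $1/\epsilon$, and a band of width $\epsilon^{1/2}$ can then lose adiabaticity altogether.

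## IV. Derivation of the upper bounds

Since $D\le2$, we may assume in (a)–(c) that $\epsilon$ is small. We shall use van der Corput's lemma [16]: if $S$ is real and $|S^{(n)}|\ge\lambda$ on an interval, with $S'$ monotonic when $n=1$, then
$$\Big|\int we^{iS}\Big|\le C_n\lambda^{-1/n}\Big(\max|w|+\int|w'|\Big).$$

### A. Reduction to the first-order amplitude

Let $U^0$ be generated by another anti-Hermitian matrix $K^0$, and put $B(r)=\int_0^r(K-K^0)\,dr$. Integration by parts, as in [8], gives
$$U^{0\dagger}U-1=U^{0\dagger}BU-\int_0^rU^{0\dagger}(BK-K^0B)U\,dr .\tag{10}$$
For $K^0=0$ and $A(r)=\int_0^rK\,dr$, this becomes
$$U-1=AU-\int_0^rAKU\,dr .\tag{11}$$
Now $U$ is unitary and $\|K\|\le C|V'|$. Minkowski's inequality gives, for $p=1,2$,
$$\langle D^p\rangle^{1/p}\le C(1+T)\,\max_{j,l}\,\sup_r\,\langle|A_{jl}(r)|^p\rangle^{1/p}.\tag{12}$$
The supremum stands outside the mean. It is therefore enough to estimate one element $A=A_{jl}(r)$ on a fixed segment of the path.

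### B. Proof of (a) and (b)

Put $\delta=\epsilon^{1/(k+2)}$. Take a smooth function $\chi(\omega)\ge0$ equal to 1 on $W$. Its support is chosen so close to $W$ that no new zeros of $g$ enter the range of $V/\omega$. Let $0<x_1<\dots<x_f$ be the zeros in this range, and set $x_0=-\infty$, $x_{f+1}=+\infty$.

*Division of the path.* Choose $\tau_1,\tau_2\in[\delta,2\delta]$. For each $\omega$, call an *excursion* a maximal interval of the segment on which
$$x_i+\tau_1<V/\omega<x_{i+1}-\tau_2$$
for some $i$. Let $n$ be the number of excursions, and $\Sigma$ the sum of the squared moduli of their contributions to $A$. Outside the excursions, $V/\omega$ is within $2\delta$ of a zero. By the Cauchy–Schwarz inequality,
$$|A|\le CY+\sqrt{n\Sigma},\tag{13}$$
where $Y$ is the integral of $|V'|$ over the points with $\min_i|V/\omega-x_i|\le2\delta$.

A given point contributes to $Y$ for a set of $\omega$ of measure at most $C\delta$. Every excursion, except possibly the first, begins where $V=\omega(x_i+\tau_1)$ or $V=\omega(x_i-\tau_2)$. By Banach's indicatrix theorem, the number of solutions of $V(r)=y$, integrated over $y$, equals the total variation. Hence
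$$\langle Y\rangle\le CT\delta,\qquad\langle n\rangle\le C(1+T).\tag{14}$$
For a monotonic profile, $Y\le C\delta$ and $n\le f+1$ at every energy. If $g$ has no zeros, $Y=0$ and $n=1$.

*The mean of $\Sigma$.* Let $F$ be smooth and nondecreasing, equal to 0 below 1 and to 1 above 2. Average over $\tau_1$ and $\tau_2$ independently, with distribution function $F(\tau/\delta)$, and denote this average by a bar. We shall show that
$$\langle\bar\Sigma\rangle\le CT\epsilon\,\delta^{-k}=CT\delta^2 .\tag{15}$$

Take two points $r_1<r_2$ at distance $L$, and let $[V_-,V_+]$ be the range of $V$ between them. They belong to one excursion with index $i$ exactly when
$$\tau_1<d_1\equiv V_-/\omega-x_i,\qquad\tau_2<d_2\equiv x_{i+1}-V_+/\omega .$$
Expanding the squares in $\Sigma$, we obtain
$$\langle\bar\Sigma\rangle\le C\sum_i\iint_{r_1<r_2}|V'(r_1)V'(r_2)|\,|G_i|\,dr_1dr_2,\qquad G_i=\int we^{iS}d\omega,\tag{16}$$
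where
$$w=\chi\,F(d_1/\delta)F(d_2/\delta)\,a^*(r_1)a(r_2),\qquad S(\omega)=\int_{r_1}^{r_2}\Delta\,dr .$$

Put $d=\min(1,d_1,d_2)$. On the support of $w$ we have $d\ge\delta$. Between $r_1$ and $r_2$, the ratio $V/\omega$ stays at distance at least $d$ from every zero. There $g$ has one sign, and
$$|g|\ge d^k/C,\qquad|g'|\le C|g|/d,\qquad|g''|\le C|g|/d^2 .$$
Integration over $r$ gives, for the derivatives with respect to $\omega$,
$$|S'|\ge Ld^k/C,\qquad|S''|\le C|S'|/d,\qquad|S'''|\le C|S'|/d^2 .$$
Also $|w'|\le C/d$ and $|w''|\le C/d^2$, since the factors $F$ vary only where $d\le2\delta$. None of these estimates involves a derivative of the profile.

The set of $\omega$ with $0<d\le t$ has measure at most $Ct$. This is because the zeros are positive, so $|\partial d_{1,2}/\partial\omega|=V_\mp/\omega^2$ is bounded below wherever $d_{1,2}$ is small. Two integrations by parts in $\omega$ now yield
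$$|G_i|\le CL^{-2}\int_{d\ge\delta}d^{-2k-2}\,d\omega\le CL^{-2}\delta^{-2k-1}.\tag{17}$$

We use (17) for $L\ge\delta^{-k-1}$, and $|G_i|\le C$ for $L\le1$. For intermediate $L$, put $t=L^{-1/(k+1)}\in[\delta,1]$ and multiply $w$ by $F(d_1/t)F(d_2/t)$. This changes $G_i$ by at most $Ct$, and the new integral obeys (17) with $t$ in place of $\delta$. Hence $|G_i|\le CL^{-1/(k+1)}$.

For $k\ge1$ the three ranges together give
$$\int_0^\infty|G_i|\,dL\le C\delta^{-k}.$$
If $g$ has no zeros, then $d=1$ and $|G_i|\le C\min(1,L^{-2})$, so the same bound holds for $k=0$. In (16) we use $|V'(r_2)|\le\epsilon$, integrate over $r_2$, and then over $r_1$. This proves (15).

*Conclusion.* Averaging (13) and applying the Cauchy–Schwarz inequality with (14) and (15), we find $\langle|A|\rangle\le C(1+T)\delta$. For a monotonic profile we first square (13), and find $\langle|A|^2\rangle\le C\delta^2$. For $k=0$ we have $|A|^2=\Sigma$, so $\langle|A|^2\rangle\le CT\epsilon$. Substitution in (12) gives (a) and (b).

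### C. Proof of (c)

We expand $|A|^2$ as in (16), without dividing the path, so that $G=\int_Wa^*(r_1)a(r_2)e^{iS}d\omega$. By (5), $S''\ge0$.

If $V\le1/2$ throughout $[r_1,r_2]$, then $S'\ge L/C$. Otherwise condition (2) implies $V\ge1/4$ over a length at least $\min(L,1/4\epsilon)$, and then $S''\ge\min(L,1/\epsilon)/C$. In both cases van der Corput's lemma, together with $|G|\le C$, gives
$$|G|\le C\big(L^{-1/2}+\epsilon^{1/2}\big).$$
We use $|V'(r_2)|\le\epsilon$ for $L\le1/\epsilon$, and condition (3) for larger $L$. The result is $\langle|A|^2\rangle\le CT(1+T)\epsilon^{1/2}$, and (12) gives (c).

### D. Proof of (d)

Here we continue the logarithm of the survival amplitude to complex energies, a device familiar from trace formulas [17]. The contour will depend on the position along the path.

Reversing the path does not change $P_c$, so let $V$ decrease. Define $\alpha=|\pi/2-2(\theta_m-\theta)|\le\pi/2$. From (5) and (8),
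$$|g|=\sin\alpha,\qquad|\alpha'|=2|\theta_m'|\le\omega s/\gamma .\tag{18}$$
Divide the path into an inner part, where $cV>\omega$, and the remaining outer part. Either may be empty. On each part $\alpha$ grows monotonically away from the dividing point. By unitarity, the transition probabilities of the two parts satisfy
$$P_c\le2(P_{\rm in}+P_{\rm out}).$$

Take the solution that starts in the upper eigenstate, and let $z$ be the ratio of its lower to its upper component. Equation (2) gives
$$z'=i\Delta z-\theta_m'(1+z^2),\qquad z(0)=0,\tag{19}$$
$$P_{\rm in}\le-\ln(1-P_{\rm in})=-2\,{\rm Re}\int_{\rm in}\theta_m'z\,dr .\tag{20}$$

*Complex energies.* Fix $r$ and put $\omega=u-iy$, with $u\in W$, $u\le cV(r)$ and $0\le y\le us/4$. Let $\Delta_u$ and $\alpha$ refer to the real value $u$. At all points up to $r$,
$$\Delta^2=\Delta_u^2-y^2+2iy\Delta_u\sin\alpha .$$
Since $\Delta_u\ge us$, we have ${\rm Re}\,\Delta^2\ge\frac{15}{16}\Delta_u^2$, and $\Delta$ is analytic with positive real part. Also $|\omega|\le\sqrt{17}\,u/4$. It follows that
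$$|\theta_m'|\le0.55\,|\alpha'|,\qquad{\rm Im}\,\Delta\ge y\sin\alpha .\tag{21}$$
For the second inequality, note that ${\rm Re}\,\Delta\;{\rm Im}\,\Delta=y\Delta_u\sin\alpha$. If it failed, we would have ${\rm Re}\,\Delta>\Delta_u$ and hence ${\rm Re}\,\Delta^2>\Delta_u^2-y^2$, which is false.

Equation (19) implies
$$|z|'\le-{\rm Im}\,\Delta\,|z|+|\theta_m'|(1+|z|^2).$$
Dropping the first term gives $|z|\le\tan(0.55\,\pi/2)$, so $1+|z|^2<2.38$. In particular, $z$ is analytic in $\omega$ in this region. Keeping the first term and using (18) and (21), we obtain
$$|z(r)|\le2.38\cdot0.55\int_\alpha^{\pi/2}\exp\Big[-\frac{\gamma y}{us}(\cos\alpha-\cos\tilde\alpha)\Big]d\tilde\alpha,\qquad\alpha=\alpha(r,u).\tag{22}$$

*The contour.* Integrate (20) over $W$, taking the $\omega$ integral first. At fixed $r$ it runs over $W\cap\{\omega<cV(r)\}$. Deform this interval into the curve
$$y=\beta(u)\sin\alpha(r,u),\qquad\beta(u)=\min\big\{\tfrac12{\rm dist}(u,\partial W),\ \tfrac14us\big\}.$$
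The ends stay fixed, since $\beta$ or $\alpha$ vanishes there. By (5), $|\partial\sin\alpha/\partial u|\le1/us$. Hence $|dy/du|\le3/4$ and $|d\omega|\le\frac54du$.

We take absolute values, insert (21) and (22), and integrate over $r$ at fixed $u$. Since $2\cdot\frac54\cdot2.38\cdot0.55^2<1.8$,
$$\langle P_{\rm in}\rangle\le1.8\,\big\langle J(\gamma\beta/us)\big\rangle,\qquad J(\Lambda)=\iint_{0<\alpha<\tilde\alpha<\pi/2}e^{-\Lambda\sin\alpha\,(\cos\alpha-\cos\tilde\alpha)}\,d\alpha\,d\tilde\alpha .\tag{23}$$
For the outer part we solve (19) backward from $z(R)=0$. Both the sign of $g$ and the direction of integration are reversed, so (23) holds for $P_{\rm out}$ too.

*The constant.* Write the difference of cosines as a product of sines. Concavity of the sine on $[0,\pi/2]$ and on $[0,\pi/4]$ gives
$$\sin\alpha\,(\cos\alpha-\cos\tilde\alpha)\ge\frac{4\sqrt2}{\pi^3}\,\alpha(\tilde\alpha^2-\alpha^2).$$
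Extending the integral to all $\tilde\alpha>\alpha$ and substituting $\alpha=t\tilde\alpha$, we find
$$J(\Lambda)\le\frac{\Gamma(2/3)\Gamma(1/6)\Gamma(1/3)}{6\sqrt\pi}\Big(\frac{\pi^3}{4\sqrt2\,\Lambda}\Big)^{2/3}<6\Lambda^{-2/3}.$$
The distance to $\partial W$ is uniformly distributed on $[0,(\omega_2-\omega_1)/2]$, so
$$\langle(\beta/us)^{-2/3}\rangle\le4^{2/3}(1+3\eta^{-2/3}).$$
As $4\cdot1.8\cdot6\cdot4^{2/3}<110$, this proves (9).

## V. Profiles for which the bounds are attained

Let $v=V_1-\epsilon r$ fall from $V_1<V_0$ to $V_2>0$. Add a ripple whose local wave number $\kappa(v)$ is analytic and positive on $[V_2,V_1]$:
$$V=v+\frac{b\epsilon}{\kappa(v)}\sin\varphi,\qquad\varphi=\frac1\epsilon\int_0^v\kappa\,dv,\qquad0<b<1.\tag{24}$$
Then $dV/dv=1+b\cos\varphi+O(\epsilon)$. For small $\epsilon$ the profile is analytic and monotonic, with $|V'|\le2\epsilon$. The integral $\int|V''|\,dr$ does not tend to zero, so the bounds of [7–9] give no decay for these profiles.

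The ripple changes the phase $\int\Delta\,dr$ only by $O(\epsilon)$. The term linear in $V-v$ is of this order after one integration by parts, and the remainder is $O(\epsilon^2)$ over a length $O(1/\epsilon)$. Therefore
$$A_{jl}(r)=-\int_{v(r)}^{V_1}a_{jl}\,(1+b\cos\varphi)\exp\Big(\frac i\epsilon\int_v^{V_1}\Delta_{jl}\,dv\Big)dv+O(\epsilon),\tag{25}$$
with $a_{jl}$ and $\Delta_{jl}$ evaluated on the unperturbed profile.

### A. Ripple tuned to the equal-velocity point

Choose a pair of levels, ordered so that $\mu>0$, and a point $0<x_*<V_0$ at which $g$ vanishes to order $k$. For $k=0$ any such point will do. Take
$$\kappa=qv,\qquad q=\mu(x_*)/x_* .$$
Expression (25) consists of three oscillatory integrals. Their phases have derivatives
$$-\frac v\epsilon\Big[\frac{\mu_j(x)-\mu_l(x)}{x}+\sigma q\Big],\qquad x=v/\omega,\quad\sigma=0,\pm1 .$$
For every pair $(\mu/x)'=-g/x^2$, so each bracket vanishes to order at most $k+1$. Van der Corput's lemma gives $\|A(r)\|\le C\delta$, with $\delta=\epsilon^{1/(k+2)}$ as before. This bound is uniform in the limits of integration while $x$ stays in a fixed neighborhood of $x_*$.

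For the chosen pair and $\sigma=-1$, the bracket vanishes to order exactly $k+1$ at $v=x_*\omega$. Thus one ripple produces a stationary point of the highest order at every energy in a band.

Choose $\omega_0$ inside $W$ with $x_*\omega_0<V_0$, and a short interval $[V_2,V_1]$ centered on $x_*\omega_0$. For $\omega$ near $\omega_0$ the chosen pair has no other stationary point. The method of stationary phase [16] gives, uniformly in such $\omega$,
$$|A_{jl}(R)|=h(\omega)\,\delta+o(\delta).$$
The coefficient $h$ is continuous and independent of $V_1,V_2$. It is positive because $a_{jl}\ne0$ and $\int_{-\infty}^{\infty}\exp(it^{k+2})\,dt\ne0$.

By (11),
$$\|U(R)-1-A(R)\|\le C\delta^2+C(V_1-V_2)\delta .$$
We fix $V_1-V_2$ sufficiently small and let $\epsilon\to0$. Then $|U_{jl}(R)|\ge h\delta/2$ on a fixed interval of energies. The powers in (6), (7) and (9) are therefore attained.

For two types the coefficient can be found explicitly. Here $x_*=1/c$ and $q=s$. By (5), $\Delta-sv$ vanishes only at $v=\omega/c$, and near that point
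$$\Delta-sv\simeq\frac{c^3(v-\omega/c)^2}{2\omega s},\qquad|a|\simeq\frac{c^2}{2\omega s}.$$
The off-diagonal element of (11) reads $U_{12}=A_{12}U_{22}-\int A_{12}K_{21}U_{12}\,dr$. Hence $|U_{12}|=|A_{12}|+O(\delta^2)$, and the density range need not be short. Using $\int e^{it^3/3}dt=2\pi{\rm Ai}(0)$, we obtain, for every energy with $V_2<\omega/c<V_1$,
$$P_c=\big[2^{-4/3}\pi^2{\rm Ai}(0)^2+o(1)\big]\,b^2c^2\gamma_0^{-2/3}\simeq0.49\,b^2\cos^22\theta\;\gamma_0^{-2/3}.\tag{26}$$
Here $\gamma_0=\omega^2s^2/\epsilon$. The Landau–Zener formula for the mean slope would give $\exp(-\pi\gamma_0/2)$.

### B. Ripple tuned to one energy

This is the known parametric mechanism [10–12], realized on a monotonic profile. For two types take $\kappa=\Delta(v,\omega_0)$ in (24), and set $\omega=\omega_0$.

One of the three terms in (25) now has a constant phase, and the other two are $O(\epsilon)$. Let $K^0$ be the part of $K$ with constant phase. Then $B=O(\epsilon)$ in (10), and $U^0$ is a rotation about a fixed axis. Hence
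$$P_c(\omega_0)\to\sin^2\Big\{\frac b2\big[\theta_m(V_1)-\theta_m(V_2)\big]\Big\}.\tag{27}$$
This proves (f). The limit approaches $1/2$ for small mixing, a complete crossing of the resonance and $b\to1$, although $m\to\infty$.

### C. Ripple on a plateau

For two types choose $V_1<V_0$ with $cV_1$ inside $W$, put $\kappa=sV_1$, and take
$$V=V_1+\frac\epsilon\kappa\sin\kappa r,\qquad0\le r\le\frac{2\pi\kappa}{c\,\epsilon}.$$
Conditions (1)–(3) hold with $T=2\pi\kappa/c$. For $\omega=cV_1+t\sqrt\epsilon$ and bounded $t$, Eq. (5) gives
$$\int_0^r\Delta\,dr=\kappa r+\frac{\epsilon rt^2}{2\kappa}+O(\epsilon),\qquad|a|=\frac c{2\kappa}+O(\sqrt\epsilon).$$
Apply (10) with $K^0_{12}=-(\epsilon c/4\kappa)\exp(-i\epsilon rt^2/2\kappa)$, for which $B=O(\sqrt\epsilon)$.

The matrix $U^0(R)$ is independent of $\epsilon$ and continuous in $t$. At $t=0$ it is a rotation through $\pi/2$. Thus $P_c\ge1/2$ in a band of width proportional to $\sqrt\epsilon$. The power in (c) is attained, which completes the proof of (e).

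## VI. Consequences for neutrinos from collapsing stars

The results apply to the layers in which neutrino–neutrino refraction can be neglected.

(a) Let neutrinos be created far above the resonance and leave through a monotonic envelope. Parke's formula [3] gives $\bar P=\sin^2\theta+P_c\cos2\theta$. Since (9) does not involve the initial density,
$$\big\langle|\bar P-\sin^2\theta|\big\rangle\le110\,\big(1+3\eta^{-2/3}\big)\gamma^{-2/3}.\tag{28}$$
The nonoscillatory transformation of [2] therefore holds in the mean, as $\gamma\to\infty$, whatever the fine structure of the envelope.

(b) Event rates are energy integrals with bounded weights, so they obey the same estimates. If there are finitely many shock fronts, the errors $D$ of the intervening layers at most add. The prescription of adiabatic propagation between fronts and sudden transitions at them is then accurate to the order given by (6).

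(c) Consider the 1–3 resonance, with $\sin2\theta\simeq0.3$, and take $\gamma_0=10^3$ and $b=1/2$. The ripple of Section V A then has relative amplitude $bsc^2/\gamma_0\approx1.4\times10^{-4}$. The leading term of (26) gives $P_c\approx10^{-3}$, and energy averaging does not remove it. This is a worst-case construction, and we do not suggest that a star produces such a ripple.

The exponents are exact, but the constants have not been optimized. In particular, (9) becomes numerically restrictive only for $\gamma\gtrsim10^4$. Where the second derivative of the density is known to be small, the bounds of [7–9] are stronger. The present results apply when only the gradient and the total variation are known.

## References

1. L. Wolfenstein, Phys. Rev. D **17**, 2369 (1978).
2. S. P. Mikheev and A. Yu. Smirnov, Zh. Eksp. Teor. Fiz. **91**, 7 (1986); arXiv:0706.0454.
3. S. J. Parke, Phys. Rev. Lett. **57**, 1275 (1986); W. C. Haxton, *ibid.* **57**, 1271 (1986).
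4. S. T. Petcov, Phys. Lett. B **200**, 373 (1988).
5. T. K. Kuo and J. Pantaleone, Phys. Rev. D **39**, 1930 (1989); M. Kachelriess and R. Tomàs, hep-ph/0104021.
6. A. Joye, H. Kunz and Ch.-Ed. Pfister, Ann. Phys. **208**, 299 (1991).
7. S. Jansen, M.-B. Ruskai and R. Seiler, J. Math. Phys. **48**, 102111 (2007).
8. D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa, Quantum **6**, 737 (2022); arXiv:2111.08961.
9. J. Cunningham, arXiv:2612.04827.
10. K.-P. Marzlin and B. C. Sanders, Phys. Rev. Lett. **93**, 160408 (2004); M. H. S. Amin, *ibid.* **102**, 220401 (2009).
11. P. I. Krastev and A. Yu. Smirnov, Phys. Lett. B **226**, 341 (1989); E. Kh. Akhmedov, hep-ph/9907435, and references therein.
12. K. M. Patton, J. P. Kneller and G. C. McLaughlin, arXiv:1407.7835.
13. F. N. Loreti and A. B. Balantekin, Phys. Rev. D **50**, 4762 (1994); A. Friedland and A. Gruzinov, astro-ph/0607244.
14. M. Christ and A. Kiselev, Commun. Math. Phys. **218**, 245 (2001).
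15. J. Kersten and A. Yu. Smirnov, arXiv:1512.09068; Y. P. Porto-Silva and A. Yu. Smirnov, arXiv:2103.10149, and references therein.
16. E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII, §1.
17. P. Deift and R. Killip, Commun. Math. Phys. **203**, 341 (1999).
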